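\documentclass[a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ob}{\overline{\Omega}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title{Chebyshev subspaces of infinite dimension and codimension\\ in $C[0,1]$ and $C(K)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that the real space $C[0,1]$ has a closed subspace of infinite dimension and infinite codimension in which every continuous function has exactly one best uniform approximant. The same holds in $C(K)$ for every uncountable compact metric space $K$. This includes the cubes of dimension at least two, where classical theorems exclude all Chebyshev subspaces of finite dimension or codimension greater than one. The subspace is defined by linear relations indexed by a totally disconnected set. These force generalized best approximants to be continuous, and they are perturbed by a lacunary matrix with algebraically independent entries in order to obtain uniqueness.

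\noindent {\em Mathematics Subject Classification 2020}: 41A50, 41A52, 41A65, 46E15.

\noindent {\em Keywords:} Chebyshev approximation, Chebyshev subspace, Haar condition, Mairhuber's theorem, proximinality, modulus of uniqueness.
\end{abstract}

\section{Introduction}\label{sec:intro}

A basic task of approximation theory is to identify the classes of functions in which best uniform approximants always exist and are unique. For a compact metric space $K$, we write $C(K)$ for the space of real continuous functions on $K$, with the supremum norm. A linear subspace $Y \subseteq C(K)$ is called a {\it Chebyshev subspace} if for any $f \in C(K)$ there is exactly one $p \in Y$ with
$$\|f-p\|=\inf_{y \in Y} \|f-y\|.$$
The model example consists of the polynomials of degree at most $n$ on $[0,1]$.

When there are finitely many parameters, the situation is well understood. Haar \cite{Haa18} showed that an $n$-dimensional subspace is Chebyshev if and only if its nonzero elements have at most $n-1$ zeros. Roulier and Taylor \cite{RouTay71} proved that uniqueness for polynomials on $[0,1]$ survives when bounds are imposed on the nonconstant coefficients. Explicit `moduli of uniqueness' were extracted by Kohlenbach for the unconstrained problem (see \cite[Chapter 16]{Koh08}) and by Sipo\c s \cite{Sip21} for the constrained one. These results rest on the nonvanishing of interpolation determinants, a property which is tied to one variable. Indeed, by the theorem of Mairhuber and Curtis \cite{Mai56,Cur59}, if $C(K)$ has a Chebyshev subspace of finite dimension greater than one, then $K$ embeds in a circle.

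With infinitely many parameters, both compactness and Haar's criterion are lost. In 1963, Phelps \cite{Phe63} took up the problem of describing the infinite-dimensional Chebyshev subspaces of $C(K)$, concentrating on those of finite codimension. From his work and that of Garkavi \cite{Gar67} it is known that for connected $K$ there are none of finite codimension greater than one. There remains the question of whether the dimension and the codimension may both be infinite. To our knowledge, it has stayed open even for $K=[0,1]$, and the available results point in the negative direction. Borodin \cite{Bor98} showed that such a subspace cannot have a linear metric projection. Fedorov \cite{Fed19} showed that for connected $K$ an infinite-dimensional Chebyshev subspace whose annihilator is separable and contains a minimal total subspace must be a hyperplane.

We answer the question affirmatively, for the interval and for multivariate domains alike.

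\begin{theorem}\label{main}
Let $K$ be an uncountable compact metric space. Then the real space $C(K)$ has a Chebyshev subspace of infinite dimension and infinite codimension. In particular, this holds for $C([0,1]^d)$, for every $d \geq 1$.
\end{theorem}

The subspace comes from the kernel of an operator $T_0+R$. The relations given by $T_0$ copy the oscillations of a function at the $n$'th scale onto a set situated next to a point $c_n$, where $(c_n)$ is a convergent sequence. The small compact operator $R$ makes it advantageous for the error function to be almost extremal at $c_n$. This leaves little room for the copied oscillations, so that an optimal error function, which is a priori only bounded, has to be continuous. As for uniqueness, the relations are indexed by a totally disconnected set, and as a result only finitely many interpolation determinants occur at each stage, whatever the set of extremal points may be. We make them nonzero by taking the entries of $R$ algebraically independent. This step replaces the positivity of the generalized Vandermonde determinants used in \cite{Sip21}.

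The linear systems which we need are studied in Section~\ref{sec:rel}, by a form of Fourier--Motzkin elimination which yields an error bound in the spirit of Hoffman \cite{Hof52}. In Section~\ref{sec:main} we choose $R$ and prove Theorem~\ref{main}. The use of a lacunary perturbation to control norm-attaining functionals has a precedent in the work of Read \cite{Rea18}, where it serves to destroy proximinality. Section~\ref{sec:rem} discusses the multivariate case and moduli of uniqueness.

Throughout, $\|\cdot\|$ is the supremum norm over the whole domain of a function, $\|\cdot\|_K$ is the supremum over $K$, and $|\cdot|$ is the maximum norm on $\R^m$.

\section{Interpolation with relations along Cantor sets}\label{sec:rel}

For $n \geq 0$, put $c_n:=1-2^{-n}$. For each $n \geq 1$, choose inside $(c_{n-1},c_n)$ a sequence of affine copies of the ternary Cantor set, with disjoint convex hulls, arranged from left to right and converging to $c_n$. We call these copies {\it pieces} and we denote their union by $\Omega_n$. Put $d_n:=\min\Omega_n$ and $\Omega:=\bigcup_n\Omega_n$, so that $\Ob=\Omega\cup\{c_0,c_1,\ldots\}\cup\{1\}$. Set
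$$E:=\{h \in C(\Ob) \mid h=0 \text{ on } \Ob\setminus\Omega\}.$$
Thus a function on $\Omega$, extended by zero, belongs to $E$ exactly when it is continuous on each piece and its suprema over the pieces form a null family.

A {\it gap} is the closure of a component of $[0,1]\setminus\Ob$. It has {\it generation} $n$ if it lies in $[c_{n-1},c_n]$. The gap $[c_{n-1},d_n]$ is called {\it leading}. The other gaps of generation $n$ are called {\it ordinary}, and both of their endpoints lie in $\Omega_n$.

We shall work on the compact convex set
$$Q:=\{(u,v) \mid u \in [0,1],\ v \in [0,1-u]^{\N}\},$$
with the metric $|u-u'|+\sum_i 2^{-i}|v_i-v'_i|$. We identify $u \in [0,1]$ with $(u,0)$ and refer to $[0,1]$ as the {\it axis}.

\begin{lemma}\label{embed}
Every uncountable compact metric space is homeomorphic to a closed set $K$ with $\Ob\subseteq K\subseteq Q$.
\end{lemma}

\begin{proof}
Let $X$ be the space, which we may assume to have diameter at most $1$. It contains a Cantor set, so there are a closed $\Gamma\subseteq X$ and a homeomorphism $\pi_0:\Gamma\to\Ob$. Extend $\pi_0$ to a continuous map $X\to[0,1]$, take a dense sequence $(x_i)$ in $X$ and put
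$$\pi(x):=(1-\dist(x,\Gamma))\,\pi_0(x),\qquad \iota(x):=\dist(x,\Gamma)\cdot(1,\dist(x,x_1),\dist(x,x_2),\ldots).$$
The continuous map $x\mapsto(\pi(x),(1-\pi(x))\iota(x))$ sends $\Gamma$ bijectively onto $\Ob$. If $x\notin\Gamma$, then $\pi(x)<1$, and the image of $x$ lies off the axis and determines $\iota(x)$, hence $x$.
\end{proof}

From now on we fix such a $K$. Put
$$Q_n:=\{(u,v) \in Q \mid u\leq c_n\},\quad S_n:=\{(u,v) \in Q \mid c_{n-1}\leq u\leq c_n\},\quad W_n:=\{(u,v) \in Q \mid u=c_n\}.$$
We call $S_n$ the {\it slab} of generation $n$ and $W_n$ a {\it wall}. The generation of a point $z \neq 1$ is the least $n$ with $z\in Q_n$. A {\it chamber} is a gap or a slab. The {\it increment} of a function $\xi$ on a chamber $G$ is the function $\xi_G:G\to\R$ given by
$$\xi_G(u):=\xi(u)-\xi(a)\ \text{ if } G=[a,b] \text{ is a gap},\qquad \xi_G(u,v):=\xi(u,v)-\xi(u)\ \text{ if } G \text{ is a slab}.$$

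The points of $Q\setminus\Ob$ are called {\it free}. Each free point $w$ has a {\it predecessor} $w^-$: if $w=(u,v)$ with $v\neq0$, then $w^-:=u$, and if $w$ is interior to a gap $[a,b]$, then $w^-:=a$. We say that $w\in G$ is {\it free in $G$} if $G$ is a slab and $w$ is off the axis, or if $G$ is a gap and $w$ is interior to it. In that case $\xi_G(w)=\xi(w)-\xi(w^-)$.

Let $(\gamma_n)_{n\geq1}$ be a nonincreasing null sequence of positive numbers, to be specified in the next section. For $n\geq1$, the {\it cells of level $n+1$} are the following compact convex subsets of chambers, each endowed with a {\it gain}.
\begin{itemize}
\item The {\it coarse} cells, with gain $24$, are the slab $S_n$, the ordinary gaps of generation $n$, and the $96$ equal subintervals of the leading gap of generation $n$.
\item The wall $W_n$, regarded as a subset of $S_n$, is a cell with gain $96$.
\item The {\it fine} cells, with gain $3$, are obtained by writing each coarse cell of level at most $n$ as a finite union of nonempty compact convex sets of diameter at most $\gamma_n$. Intervals are cut into nondegenerate intervals, and a coarse cell which is already small enough is left whole.
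\end{itemize}
Each cell has a {\it base point}. This is the left endpoint for a cell in a gap, $c_n$ for the coarse cell $S_n$ and for $W_n$, and an arbitrary point of the cell for a fine cell in a slab. At each level there is a countable infinity of cells, all but finitely many of which are whole gaps. Moreover, the diameters of all the cells, of all levels, form a null family.

For $n\geq2$, put the pieces of $\Omega_n$ in bijection with the pairs consisting of a cell of level $n$ and a sign. Let $\Delta$ be a piece, let $C$ be its cell, with chamber $G$ and base point $q$, and let $M$ be the gain multiplied by the sign. By the Hahn--Mazurkiewicz theorem, $C$ is the image of a loop based at $q$. Composing this loop with the Cantor function of $\Delta$, we get a continuous surjection $s:\Delta\to C$. It sends $\min\Delta$ and $\max\Delta$ to $q$, and it takes the same value at the two ends of each gap inside the convex hull of $\Delta$.

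\begin{notation}
For $t\in\Delta$ as above, put $M_t:=M$ and
$$D\xi(t):=M_t\,(\xi_G(s(t))-\xi_G(q)).$$
For $t\in\Omega_1$, put $D\xi(t):=0$. Finally, for $n\geq1$ and $t\in\Omega_n$, put
$$T_0\xi(t):=\xi(t)-\xi(c_n)-D\xi(t).$$
\end{notation}

No regularity of $\xi$ is assumed here. The function $D\xi$ takes equal values at the two ends of an ordinary gap, and it vanishes at $d_n$. Hence, if $T_0\xi=h$ on $\Omega_n$ and $G=[a,b]$ is a gap of generation $n$, then
\begin{equation}\label{tip}
\xi_G(b)=\begin{cases} h(b)-h(a) & \text{if $G$ is ordinary},\\ h(b)+\xi(c_n)-\xi(c_{n-1}) & \text{if $G$ is leading}.\end{cases}
\end{equation}
Also, by considering the coarse cells, we see that if $|D\xi|\leq N$ on $\Omega_{n+1}$, then
\begin{equation}\label{incr}
|\xi_{S_n}|\leq N/24 \qquad\text{and}\qquad |\xi_G|\leq 4N \text{ for each gap $G$ of generation $n$}.
\end{equation}

On $\Omega_n$, the function $D\xi$ depends only on the restriction of $\xi$ to $Q_{n-1}$. The equation $T_0\xi=h$ may therefore be solved one generation at a time, with arbitrary values at the $c_n$'s and at the free points. We say that $\xi$ is {\it flat in generation $n$} if it is affine on each gap of generation $n$ and $\xi(u,v)=\xi(u)$ whenever $c_{n-1}<u\leq c_n$. A solution on $Q_{n-1}$ has exactly one flat extension to a solution on $Q_n$ with a prescribed value at $c_n$.

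\begin{lemma}\label{t0}
$T_0$ is a bounded operator from $C(Q)$ to $E$, and it has a linear right inverse $\Lambda$ with $\|\Lambda\|\leq49$. In addition, for any bounded $\xi:Q\to\R$,
$$\|\xi\|\leq 11\|\xi\|_K+5\|T_0\xi\|.$$
\end{lemma}

\begin{proof}
The diameters of the cells form a null family, and so do those of the sets $\Delta\cup\{c_n\}$, where $n \geq 1$ and $\Delta$ is a piece of $\Omega_n$. By uniform continuity, $T_0$ maps $C(Q)$ into $E$, and it is clearly bounded.

For $h\in E$, let $\xi=\Lambda h$ be the solution of $T_0\xi=h$ which is flat in all generations and vanishes on $Q_0$, at all the $c_n$'s and at $1$. Its increments on slabs vanish, and on a gap $[a,b]$ it is affine with oscillation $|h(b)-h(a)|$. These oscillations form a null family, as do the diameters of the cells, so $D\xi\in E$. Moreover, $\|D\xi\|\leq48\|h\|$. On $\Ob$ we have $\xi=h+D\xi$, so by flatness $\xi$ is continuous and $\|\xi\|\leq49\|h\|$.

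For the last statement, since $\Ob\subseteq K$, we may apply \eqref{incr} with $N:=2\|\xi\|_K+\|T_0\xi\|$, which gives $\|\xi\|\leq\|\xi\|_K+5N$.
\end{proof}

For $n\geq1$, let $Z_n$ be the finite set consisting of $c_0,\ldots,c_n$, of the base points of those cells of level at most $n$ which are not whole gaps, and of the predecessors of the free ones among these base points. Note that $Z_n\subseteq Q_{n-1}\cup\{c_n\}$. The elements of $\bigcup_nZ_n$ are called {\it nodes}. Because of the fine cells in the slabs, they are dense in $Q$. We enumerate them without repetition as $z_1,z_2,\ldots$, in such a way that
$$Z_n=\{z_1,\ldots,z_{m_n}\}\qquad\text{and}\qquad z_{m_n+1}=c_{n+1}.$$

We now come to the interpolation problem. Given $n\geq1$, $h\in E$, $\beta:Z_n\to\R$, a closed set $F\subseteq Q_n$ and $\tau\geq0$, we denote by $\Sigma_n(h,\beta,F,\tau)$ the system
$$T_0\xi=h \text{ on } \Omega\cap Q_n,\qquad \xi=\beta \text{ on } Z_n,\qquad |\xi|\leq\tau \text{ on } F,$$
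whose unknown is an arbitrary function $\xi:Q_n\to\R$. In the rest of this section, all points are taken from $Q_n$.

Write $t\to w$ if $t$ lies in a piece whose chamber is $G$ and $w=s(t)$ is free in $G$. The points $t\in\Ob$ for which there is no such $w$ are called {\it roots}. In the definition of $D\xi(t)$, the term $\xi_G(q)$ is either $0$ or $\beta(q)-\beta(q^-)$. If $s(t)$ is not free in $G$, then $\xi_G(s(t))$ is either $0$ or given by \eqref{tip}. Hence, by induction on the generation, for functions with $\xi=\beta$ on $Z_n$ the first condition of the system is equivalent to
\begin{equation}\label{red}
\xi(t)=\lambda(t)+M_t\,(\xi(w)-\xi(w^-))\ \text{ if } t\to w,\qquad \xi(t)=\lambda(t)\ \text{ if $t$ is a root}.
\end{equation}
Here $\lambda(t)$ is a linear combination of values of $h$ and $\beta$. Its coefficients are integers depending only on $t$, and their absolute values add up to at most $2+5\cdot96\leq500$. In particular, $\lambda(c_k)=\beta(c_k)$.

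Let $B(z)$ be the set of values which the last two conditions of the system allow at $z$. That is, we start from $\R$ and intersect with $\{\beta(z)\}$ if $z\in Z_n$, and with $[-\tau,\tau]$ if $z\in F$. We define closed intervals $I(z)$, for all $z$, and $J(w)$, for free $w$, by
\begin{equation}\label{rec}
I(z):=B(z)\cap\bigcap_{w:\,w^-=z}\bigl(I(w)-J(w)\bigr),\qquad J(w):=\bigcap_{t:\,t\to w}\frac{I(t)-\lambda(t)}{M_t}.
\end{equation}
Here $I-J=\{x-y\mid x\in I,\ y\in J\}$, and an empty intersection is $\R$. The depth of this recursion is bounded in terms of $n$. Indeed, passing from $w^-$ to $w$ does not decrease the generation and can be done at most twice in a row, while $t\to w$ implies that $t$ has a greater generation than $w$.

\begin{lemma}\label{crit}
The system $\Sigma_n(h,\beta,F,\tau)$ is solvable if and only if all the intervals in \eqref{rec} are nonempty and $\lambda(t)\in I(t)$ for every root $t$.
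\end{lemma}

\begin{proof}
If $\xi$ is a solution, then induction along the recursion gives $\xi(z)\in I(z)$ and $\xi(w)-\xi(w^-)\in J(w)$.

Conversely, we define $\xi$ one generation at a time: first on $\Ob$, by \eqref{red}, then at the free points of the axis, and then off the axis. At a free point $w$ we choose
\begin{equation}\label{choice}
\xi(w)\in I(w)\cap\bigl(\xi(w^-)+J(w)\bigr).
\end{equation}
This is possible provided that $\xi(w^-)\in I(w^-)$, and it ensures that $\xi(t)\in I(t)$ whenever $t\to w$. So the process can be carried out, and $\xi(z)\in I(z)\subseteq B(z)$ for all $z$.
\end{proof}

The point of the next estimate is that its constant depends on $j$ but not on $n$.

\begin{proposition}\label{corr}
Suppose that $\Sigma_n(h,\beta,F,\tau)$ is solvable. Let $\eps\geq0$ and $\varphi\in C(Q)$ be such that
$$|T_0\varphi-h|\leq\eps \text{ on } \Omega\cap Q_n,\qquad |\varphi-\beta|\leq\eps \text{ on } Z_n,\qquad |\varphi|\leq\tau+\eps \text{ on } F.$$
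Then the system has a Borel solution $\xi$ such that for all $j\leq n$,
$$|\xi-\varphi|\leq3000^{j+1}\eps \quad\text{on } Q_j.$$
\end{proposition}

\begin{proof}
We have $\dist(\varphi(z),B(z))\leq\eps$ for all $z$. The function $\varphi$ satisfies \eqref{red} exactly for the data $T_0\varphi$ and $\varphi|_{Z_n}$, so it satisfies \eqref{red} for the data $h$ and $\beta$ with an error of at most $500\eps$. We shall use the fact that the distance from a number to a nonempty intersection of closed intervals is the supremum of its distances to these intervals.

Put $\kappa:=501\eps$. Induction along \eqref{rec} shows that
$$\dist(\varphi(w)-\varphi(w^-),J(w))\leq\kappa,\qquad
\dist(\varphi(z),I(z))\leq\begin{cases}\eps & \text{if $z$ is off the axis},\\ \eps+\kappa & \text{if $z$ is free and on the axis},\\ \eps+2\kappa & \text{if } z\in\Ob.\end{cases}$$
The step for $I(z)$ is immediate, and the step for $J(w)$ follows from $|M_t|\geq3$, since $(\eps+2\kappa+500\eps)/3=\kappa$.

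In \eqref{choice}, always take the point nearest to $\varphi(w)$. Then
$$|\xi(w)-\varphi(w)|\leq|\xi(w^-)-\varphi(w^-)|+2\kappa.$$
Let $e_j$ be the supremum of $|\xi-\varphi|$ on $Q_j$, and put $e_{-1}:=0$. By \eqref{red}, we have $|\xi-\varphi|\leq500\eps+192e_{j-1}$ on $\Ob\cap Q_j$. So $e_j\leq192e_{j-1}+500\eps+4\kappa$, which gives the stated bound.

In order to see that $\xi$ is Borel, it is enough to show that the endpoints of the intervals \eqref{rec} are Borel functions. Call a function $\psi$ with values in $[-\infty,\infty)$ {\it good} if all the sets $\{\psi>c\}$, for $c\in\R$, are $\sigma$-compact. Good functions are Borel, and they are closed under sums, maxima and multiplication by positive constants. They are also closed under taking suprema, when these are less than $\infty$, over the fibres of a map whose domain is a countable union of compact sets on which it is continuous. This applies to the maps $w\mapsto w^-$ and $t\mapsto w$, where $t\to w$; the latter may also be restricted to the points with a given value of $M_t$. The functions $\inf B$ and $-\sup B$ are good. So are $\pm\lambda$, because $\Ob\cap Q_n$ is a countable union of compact sets on which $\lambda$ is continuous. By induction along \eqref{rec}, the functions $\inf I$, $-\sup I$, $\inf J$ and $-\sup J$ are good.
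\end{proof}

We now exploit the total disconnectedness of $\Omega$. Let $\chi_1,\chi_2,\ldots$ be the indicator functions of its nonempty compact open subsets. They span a dense subspace of $E$. For $\alpha\in\R^{m_n}$, put $h_\alpha:=\sum_{i\leq m_n}\alpha_i\chi_i$, and identify the functions on $Z_n$ with the vectors of $\R^{m_n}$. For a closed $F\subseteq Q_n$, set
$$V_{n,F}:=\{\theta=(\alpha,\beta)\in\R^{2m_n} \mid \Sigma_n(h_\alpha,\beta,F,0)\text{ is solvable}\}.$$

\begin{proposition}\label{fin}
Let $n\geq1$. As $F$ ranges over the closed subsets of $Q_n$, the sets $V_{n,F}$ form a finite family $\mathcal V_n$ of linear subspaces defined over $\mathbb Q$. Moreover, there is a $C_n\geq m_n$ such that for all such $F$ and all $\theta=(\alpha,\beta)$:
\begin{enumerate}[(i)]
\item if $\tau\geq0$ and $\Sigma_n(h_\alpha,\beta,F,\tau)$ is solvable, then $\dist(\theta,V_{n,F})\leq C_n\tau$;
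\item if $\theta\in V_{n,F}$, then $\Sigma_n(h_\alpha,\beta,F,0)$ has a Borel solution $\xi$ with $\|\xi\|\leq C_n|\theta|$.
\end{enumerate}
\end{proposition}

\begin{proof}
As the $\chi_i$'s take only the values $0$ and $1$, the numbers $\lambda(t)$ are given by finitely many rational linear forms in $\theta$. Consider expressions of the form
\begin{equation}\label{formal}
\bigcap_{(\ell,c)\in P}[\ell(\theta)-c\tau,\ \ell(\theta)+c\tau],
\end{equation}
where $P$ is a finite, possibly empty, set of pairs consisting of a rational linear form $\ell$ and a number $c\geq0$. Each $B(z)$ has this form. For finite families of closed intervals with nonempty intersections one has
$$\bigcap_iA_i-\bigcap_jA'_j=\bigcap_{i,j}(A_i-A'_j).$$
Evaluating \eqref{rec} formally by this rule, we attach an expression \eqref{formal} to each $I(z)$ and each $J(w)$. Its set $P$ depends on the point and on $F$, but not on $\theta$ or $\tau$. Since the recursion has bounded depth and there are finitely many gains, all these sets $P$ are subsets of a single finite set, which does not depend on $F$.

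By induction, the formal expressions are all nonempty if and only if the intervals \eqref{rec} are, and in that case the two coincide. A finite family of intervals has a common point if and only if any two of them do. So, by Lemma~\ref{crit}, the solvability of $\Sigma_n(h_\alpha,\beta,F,\tau)$ is equivalent to a system of inequalities $|\ell(\theta)|\leq c\tau$, which depends only on $F$ and whose members come from a fixed finite list. The set $V_{n,F}$ is the common kernel of the rational forms $\ell$ which occur. This gives the first statement. It also gives (i), because the distance from $\theta$ to the common kernel of finitely many forms is at most a constant times the largest of their absolute values at $\theta$.

For (ii), apply Proposition~\ref{corr} with $\varphi:=0$ and $\eps:=m_n|\theta|$.
\end{proof}

\section{Main results}\label{sec:main}

Two choices remain to be made, that of the sequence $(\gamma_n)$ and that of the perturbation $R$.

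Fix a dense sequence $(g_i)$ in $E$ and put $\gamma_0:=1$. Suppose that $\gamma_1,\ldots,\gamma_{n-1}$ have been chosen. Then the cells of level at most $n$, the set $Z_n$ and the values of $T_0\xi$ on $\Omega\cap Q_n$ are already defined. For $1\leq i,l\leq n$, put
$$\Phi(n,i,l):=\{\varphi\in C(Q) \mid \|\varphi\|\leq l,\ \|\varphi\|_K\leq1+1/l,\ |T_0\varphi-g_i|\leq1/l \text{ on }\Omega\cap Q_n\}.$$
The restrictions of these functions to $Z_n$ form a bounded subset of $\R^{m_n}$. We may thus select a finite subset of $\Phi(n,i,l)$ whose restrictions form a $1/n$-net for it. Let $\Phi_n$ be the union of the selected sets, over all $i,l\leq n$. We choose $0<\gamma_n\leq\min(\gamma_{n-1},1/n)$ such that each $\varphi\in\Phi_n$ oscillates by at most $1/n$ on every set of diameter at most $\gamma_n$. In particular,
\begin{equation}\label{mesh}
\text{the increments of each $\varphi\in\Phi_n$ oscillate by at most $2/n$ on every fine cell of level greater than $n$.}
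\end{equation}

The operator $T_0$ is now fixed. The choice of $R$ relies on the following standard fact.

\begin{lemma}\label{generic}
Let $X$ be a real $m\times m$ matrix whose entries are algebraically independent over $\mathbb Q$, and let $V\subseteq\R^{2m}$ be a subspace defined over $\mathbb Q$. Then the map $V\to\R^m$, $(\alpha,\beta)\mapsto\alpha+X\beta$, is injective or surjective.
\end{lemma}

\begin{proof}
As $X'$ ranges over all matrices, the subspaces $\{(-X'\beta,\beta)\mid\beta\in\R^m\}$ fill a nonempty open subset of the Grassmannian. So one of them is in general position with respect to $V$, and for that $X'$ the corresponding map has rank $\min(\dim V,m)$. In a rational basis of $V$, some minor of this order is therefore a nonzero polynomial in the entries of $X'$, with rational coefficients. It cannot vanish at $X$.
\end{proof}

List the pairs of positive integers by increasing value of their maximum, those with maximum $m$ appearing in the order
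$$(1,m),(2,m),\ldots,(m,m),(m,1),\ldots,(m,m-1).$$
Along this list we choose positive numbers $r_{ij}$, each one transcendental over the field generated by the previous ones. We require the first to be at most $1/200$, and the $k$'th, for $k\geq2$, to be at most $1/k$ times the one before it.

We impose one more condition. Once the matrix $R_n:=(r_{ij})_{i,j\leq m_n}$ is complete, put $L_n(\alpha,\beta):=\alpha+R_n\beta$. By Lemma~\ref{generic} and the finiteness of $\mathcal V_n$, there is an $A_n\geq1$ such that each $V\in\mathcal V_n$ has at least one of the following properties:
\begin{enumerate}
\item[(I)] for all $\theta\in\ker L_n$, $|\theta|\leq A_n\dist(\theta,V)$;
\item[(S)] for all $i\leq m_n$ there is a $\theta\in V$ with $h_{L_n\theta}=\chi_i$ and $|\theta|\leq A_n$.
\end{enumerate}
We then take the subsequent numbers so small that
\begin{equation}\label{tau}
\tau_n:=\sum_{\max(i,j)>m_n}r_{ij}\leq\frac1{nA_nC_n}.
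\end{equation}

\begin{notation}
For a bounded $\xi:Q\to\R$, put
$$R\xi:=\sum_{i,j}r_{ij}\,\xi(z_j)\,\chi_i\in E,\qquad T\xi:=T_0\xi+R\xi.$$
Set
$$Y:=\{y|_K \mid y\in C(Q),\ Ty=0\}.$$
\end{notation}

The operator $R$ is compact and $\|R\|\leq1/100$. By Lemma~\ref{t0}, the operator $T\Lambda=\mathrm{id}+R\Lambda$ is invertible, so $T$ maps $C(Q)$ onto $E$. The same lemma gives
\begin{equation}\label{apriori}
\|\xi\|\leq12\|\xi\|_K+6\|T\xi\|.
\end{equation}
In particular, $Y$ is a closed subspace of $C(K)$.

Let $f\in C(K)$ be such that $\dist(f,Y)=1$. Extend it continuously to $Q$ and put $e:=Tf$. Then
$$f-Y=\{\rho|_K \mid \rho\in C(Q),\ T\rho=e\}.$$
By the Hahn--Banach theorem, there is a signed measure $\mu$ on $K$ which annihilates $Y$ and has $\|\mu\|=\mu(f)=1$. As a functional on $C(Q)$ it vanishes on $\ker T$. Since $T$ is onto, there is a $\nu\in E^*$, that is, a finite signed measure on $\Omega$, such that
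\begin{equation}\label{dual}
\mu(\xi)=\nu(T\xi)
\end{equation}
for all $\xi\in C(Q)$. Both sides are integrals of $\xi$ against finite Borel measures on $Q$, so \eqref{dual} holds for all bounded Borel functions $\xi$.

As $\nu(e)=1$, there is a least $i_0$ with $\nu(\chi_{i_0})\neq0$. Changing the signs of $f$, $\mu$ and $\nu$ if needed, we assume that $\nu(\chi_{i_0})>0$. Put $p_j:=\sum_ir_{ij}\nu(\chi_i)$, so that $\nu(R\xi)=\sum_jp_j\xi(z_j)$. For $j\geq i_0$, the pair $(i_0,j)$ precedes in our list all the pairs $(i,j)$ with $i>i_0$ and all the pairs $(i,k)$ with $k>j$. The sum of all the numbers chosen after $r_{i_0j}$ is $o(r_{i_0j})$ as $j\to\infty$. Hence $p_j=r_{i_0j}(\nu(\chi_{i_0})+o(1))$, and
\begin{equation}\label{lex}
p_j>0 \text{ for all large } j,\qquad \sum_{k>j}|p_k|=o(p_j).
\end{equation}
We keep these notations and this normalization in the next two theorems.

\begin{theorem}[existence]\label{exist}
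There is a $\rho\in C(Q)$ such that $T\rho=e$ and $\|\rho\|_K=\rho(1)=1$.
\end{theorem}

\begin{proof}
Take $\rho_k\in C(Q)$ with $T\rho_k=e$ and $\|\rho_k\|_K\to1$. This sequence is bounded by \eqref{apriori}, and after passing to a subsequence we may assume that it converges at every node. Let $\rho:Q\to\R$ be one of its cluster points in the product topology. Then $R\rho_k\to R\rho$ in $E$, so $T_0\rho_k\to h:=e-R\rho$ in $E$. Each value of $T_0\xi$ involves only finitely many values of $\xi$. Therefore
$$T_0\rho=h,\qquad T\rho=e,\qquad \|\rho\|_K\leq1.$$
The value at $1$ does not enter into $T_0$ or $R$, so we may reset $\rho(1):=1$. It remains to prove that $\rho$ is continuous.

Put
$$\delta_n:=1-\rho(c_n)\in[0,2],\qquad \eta_n:=\sup\{|h(t)| \mid t\in\Omega_k,\ k\geq n\},$$
and note that $\eta_n\to0$. Suppose that $\xi(c_n)=\rho(c_n)$ and that on $\Omega_n$ we have $T_0\xi=h$ and $\xi\leq1$. Then $D\xi\leq\delta_n+\eta_n$ on $\Omega_n$. As each cell is used with both signs, it follows that
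\begin{equation}\label{room}
|D\xi|\leq\delta_n+\eta_n \quad\text{on }\Omega_n.
\end{equation}

\medskip\noindent {\bf Claim.} We have that $\delta_n\to0$.

\smallskip\noindent {\bf Proof of the claim:} Put $\delta:=\limsup_n\delta_n$. For large $n$, we shall construct a competitor $\xi$ which agrees with $\rho$ on $Z_n$ and has $\xi(c_{n+1})\geq1-\delta/4-o(1)$.

The system $\Sigma_n(h,\rho|_{Z_n},K\cap Q_n,1)$ is solved by $\rho$. Let $l\geq\sup_k\|\rho_k\|$ be an integer, let $i$ be such that $\|h-g_i\|<1/(2l)$, and let $n\geq\max(i,l)$. For large $k$, we have $\rho_k\in\Phi(n,i,l)$ and $|\rho_k-\rho|\leq1/n$ on $Z_n$. So some $\varphi\in\Phi_n$ satisfies the hypotheses of Proposition~\ref{corr} for this system, with $\eps=2/l$. As $l$ may be taken arbitrarily large, we obtain numbers $\eps_n\to0$ such that for each large $n$ there are a $\varphi\in\Phi_n$ and a Borel solution $\xi$ of the system with
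\begin{equation}\label{near}
|\xi-\varphi|\leq3000^{j+1}\eps_n \quad\text{on } Q_j,\text{ for all } j<n.
\end{equation}

Modify $\xi$ at the free points of generation $n$ so that it becomes flat in that generation. This preserves \eqref{near}, the values on $\Ob$ and on $Z_n$, and the equation $T_0\xi=h$. By flatness, we now have $|\xi|\leq1$ on all of $Q_n\setminus Q_{n-1}$.

We estimate $D\xi$ on the pieces of $\Omega_{n+1}$, according to the kind of their cells. A fine cell in a chamber of generation $j<n$ is contained in a coarse cell of level $j+1\leq n$. By \eqref{room}, the increment of $\xi$ oscillates there by at most $2(\delta_{j+1}+\eta_{j+1})/24$. Using also \eqref{mesh} and \eqref{near}, we see that for such a fine cell, of any level greater than $n$, $|D\xi|$ is at most
$$\sigma_n:=\max_{1\leq j<n}\ \min\left(\frac{\delta_{j+1}+\eta_{j+1}}4,\ \frac6n+12\cdot3000^{j+1}\eps_n\right).$$
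Taking the first bound for large $j$ and the second one for the finitely many remaining $j$, we get that $\limsup_n\sigma_n\leq\delta/4$.

By \eqref{tip} and flatness, for an ordinary gap of generation $n$ we have $|D\xi|\leq48\eta_n$, and for one of the $96$ parts of the leading gap we have $|D\xi|\leq(|\delta_n-\delta_{n-1}|+\eta_n)/4$. The increment of $\xi$ on $S_n$ vanishes outside $W_{n-1}$, and in particular on $W_n$. On $W_{n-1}$, which is a cell of level $n$ with gain $96$, it is bounded by $(\delta_n+\eta_n)/96$, by \eqref{room}. So for the cell $S_n$ we have $|D\xi|\leq(\delta_n+\eta_n)/4$. Altogether, on $\Omega_{n+1}$,
$$|D\xi|\leq\omega_n:=\max\left(\sigma_n,\ \frac{\max(\delta_{n-1},\delta_n)}4+48\eta_n\right),\qquad\text{where}\quad \limsup_n\omega_n\leq\frac\delta4\leq\frac12.$$

Let $n$ be so large that $\omega_n+\eta_n\leq1$ and $49\eta_n\leq1/2$. Extend $\xi$ to a solution of $T_0\xi=h$ on $Q$ which is flat in all the later generations, with
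$$\xi(c_{n+1}):=1-\omega_n-\eta_n,\qquad \xi(c_k):=0 \text{ for } k>n+1,\qquad \xi(1):=0.$$
Then $|\xi|\leq1$ on $\Omega_{n+1}$.

Consider now the cells of level greater than $n+1$. For the coarse ones and the walls, \eqref{tip} and flatness give $|D\xi|\leq1/2+48\eta_n$. For the fine ones in chambers of generation less than $n$, we have the bound $\sigma_n$. Each remaining fine cell lies in a coarse cell of level at least $n+1$, and so it obeys a quarter of the bound for that cell. Thus, for $k>n+1$, we have on $\Omega_k$ that
$$|\xi|\leq\max(\omega_n,\,1/2+48\eta_n)+\eta_n\leq1.$$
By flatness, $|\xi|\leq1$ outside $Q_n$. So $\xi$ is a bounded Borel function with $\|\xi\|_K\leq1$, $T_0\xi=h$ and $\xi=\rho$ on $Z_n$. By \eqref{dual}, and since $h=e-R\rho$,
$$1\geq\mu(\xi)=\nu(h)+\nu(R\xi)=1+\sum_{j>m_n}p_j\,(\xi(z_j)-\rho(z_j)).$$
The first term of the sum corresponds to the node $c_{n+1}$, and both $\|\xi\|$ and $\|\rho\|$ are at most $11+5\|h\|$, by Lemma~\ref{t0}. So \eqref{lex} yields
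$$\delta_{n+1}-\omega_n-\eta_n=\xi(c_{n+1})-\rho(c_{n+1})\leq o(1).$$
Hence $\delta\leq\delta/4$, that is, $\delta=0$.\hfill $\blacksquare$

\medskip
Put $\zeta_n:=\delta_n+\eta_n$, so that $\zeta_n\to0$. By \eqref{room}, we have $|D\rho|\leq\zeta_n$ on $\Omega_n$, and the increments of $\rho$ oscillate by at most $\zeta_n$ on the cells of level $n$. A given chamber $G$ is, for all large $n$, a finite union of closed cells of level $n$. So $\rho_G$ is continuous. Likewise, all but finitely many of the gaps of a given generation are cells of any given large level, so the oscillations of $\rho$ on these gaps form a null family. By \eqref{incr}, the same holds for the family of all gaps.

It follows that $D\rho$ is continuous on each piece. Its suprema over the pieces of a given $\Omega_n$ form a null family, because all but finitely many of these pieces correspond to whole gaps, each gap being used at most twice. As $\zeta_n\to0$, we get that $D\rho\in E$. Since $\rho=\rho(c_n)+D\rho+h$ on $\Omega_n$ and $\rho(c_n)\to1$, the restriction of $\rho$ to $\Ob$ is continuous. By what we have shown about the gaps, $\rho$ is continuous on the axis. Finally, its increments on the slabs are continuous and, by \eqref{incr}, tend uniformly to $0$. Therefore $\rho\in C(Q)$.
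\end{proof}

\begin{theorem}[uniqueness]\label{uniq}
The function $\rho$ of Theorem~\ref{exist} is the only element of $C(Q)$ with $T\rho=e$ and $\|\rho\|_K\leq1$.
\end{theorem}

\begin{proof}
Assume that $\rho'$ is another one, and put $y:=(\rho-\rho')/\|\rho-\rho'\|$. Then $Ty=0$. We have $\mu(\rho)=\mu(\rho')=1=\|\mu\|$, so both $\rho$ and $\rho'$ are equal $|\mu|$-almost everywhere to the sign of $\mu$. Consequently, $y=0$ on $\supp\mu$. Since $\rho(1)=1$, we also get that $\mu$ is nonnegative on $Q\setminus Q_n$ for all large $n$. For such an $n$, put $F:=\supp\mu\cap Q_n$ and $V:=V_{n,F}$. We shall show that if $n$ is large enough, then $V$ has neither property (I) nor property (S), which is a contradiction.

Suppose that (I) holds. Put $\beta:=y|_{Z_n}$ and $\alpha:=-R_n\beta$, so that $\theta:=(\alpha,\beta)\in\ker L_n$. We have $T_0y=-Ry=h_\alpha+g$, where $g\in E$ and $\|g\|\leq\tau_n$. By Lemma~\ref{t0}, the function $y-\Lambda g$ solves $\Sigma_n(h_\alpha,\beta',F,49\tau_n)$ for some $\beta'$ with $|\beta'-\beta|\leq49\tau_n$. By Proposition~\ref{fin}(i), $\dist(\theta,V)\leq98C_n\tau_n$. So, using \eqref{tau},
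$$\max_{Z_n}|y|\leq|\theta|\leq98A_nC_n\tau_n\leq\frac{98}n.$$
As $\|y\|=1$ and the nodes are dense, this fails for all large $n$.

In order to deal with (S), we need to know that $\mu$ has very little mass near the point $1$.

\medskip\noindent {\bf Claim.} Let $U:=\{(u,v)\in Q \mid u\geq d_{n+1}\}$. Then $|\mu|(U)\leq2\|\nu\|\tau_n$.

\smallskip\noindent {\bf Proof of the claim:} Let $\psi_n$ be the solution of $T_0\psi_n=0$ which vanishes on $Q_n$, is flat in all later generations, and is equal to $1$ at the point $1$ and at each $c_k$ with $k>n$. By \eqref{tip}, its increments vanish on all chambers except for the leading gap $[c_n,d_{n+1}]$, on which it grows affinely from $0$ to $1$. Each cell in this gap lies in one of its $96$ parts and has gain at most $24$, so $|D\psi_n|\leq1/4$. Hence $0\leq\psi_n\leq5/4$ everywhere and $\psi_n\geq3/4$ on $U$. As $\mu$ is nonnegative outside $Q_n$ and $\psi_n$ vanishes on $Z_n$, we get that
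$$\tfrac34|\mu|(U)\leq\mu(\psi_n)=\nu(R\psi_n)\leq\tfrac54\|\nu\|\tau_n,$$
which is enough.\hfill $\blacksquare$

\medskip
Suppose now that (S) holds, and that $m_n\geq i_0$. Take $\theta=(\alpha,\beta)\in V$ with $h_{L_n\theta}=\chi_{i_0}$ and $|\theta|\leq A_n$, and put $N:=A_nC_n$. Then $\|h_\alpha\|\leq N$, and by Proposition~\ref{fin}(ii) the system $\Sigma_n(h_\alpha,\beta,F,0)$ has a Borel solution $\xi$ with $\|\xi\|\leq N$.

Extend $\xi$ to a Borel solution of $T_0\xi=h_\alpha$ on $Q$, as follows. Set it to $0$ at the point $1$, at each $c_k$ with $k>n$, and at all $(u,v)$ with $c_n<u<d_{n+1}$. At every other free point $w\notin Q_n$, set $\xi(w):=\xi(w^-)$. In view of \eqref{tip}, all the increments of $\xi$ are bounded by $2N$. So $|D\xi|\leq384N$ and $\|\xi\|\leq385N$.

The function $\xi$ vanishes on $\supp\mu\setminus U$, so by the claim $|\mu(\xi)|\leq2\|\nu\|\tau_n\|\xi\|$. On the other hand, $T\xi=h_\alpha+R\xi$ differs from $h_{L_n\theta}=\chi_{i_0}$ by at most $\tau_n\|\xi\|$. By \eqref{dual} and \eqref{tau},
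$$\nu(\chi_{i_0})\leq3\|\nu\|\tau_n\|\xi\|\leq1155\|\nu\|A_nC_n\tau_n\leq\frac{1155\|\nu\|}n.$$
This too fails for all large $n$.
\end{proof}

We may now put everything together.

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{embed}, we may assume that $\Ob\subseteq K\subseteq Q$. The subspace $Y$ is closed, so each $f\in C(K)\setminus Y$ has a nonzero multiple to which Theorems~\ref{exist} and~\ref{uniq} apply. Thus $Y$ is a Chebyshev subspace, and if $Pf$ denotes the best approximant of $f$, then
\begin{equation}\label{apex}
|(f-Pf)(1)|=\dist(f,Y)\qquad\text{for all } f\in C(K).
\end{equation}

Assume that $Y$ has finite dimension. Then it is annihilated by a nontrivial linear combination of evaluations at finitely many distinct points of $K\setminus\{1\}$. Take an $f\in C(K)$ of norm $1$ whose values at these points are the signs of the coefficients, and with $f(1)=0$. Then $\dist(f,Y)=1$ and $Pf=0$, contradicting \eqref{apex}.

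Finally, choose for each $n$ an ordinary gap $[a_n,b_n]$ of generation $n$, and define an operator $\Psi$ from $C(K)$ to the space of null sequences by $\Psi f:=(f(b_n)-f(a_n))_n$. It is onto, by the Tietze extension theorem, so it is not compact. If $Ty=0$, then by \eqref{tip},
$$y(b_n)-y(a_n)=Ry(a_n)-Ry(b_n).$$
Since $R$ is compact and $\|y\|\leq12\|y\|_K$, the restriction of $\Psi$ to $Y$ is compact. Hence $Y$ cannot have finite codimension.
\end{proof}

\section{Further remarks}\label{sec:rem}

For functions of several variables, Theorem~\ref{main} settles which sizes a Chebyshev subspace can have.

\begin{corollary}
Let $d\geq2$. A nonzero proper Chebyshev subspace of $C([0,1]^d)$ is a line, or a hyperplane, or has infinite dimension and infinite codimension. All three cases occur.
\end{corollary}

\begin{proof}
The cube is connected and does not embed in a circle, so the first statement follows from the results of \cite{Mai56,Cur59} and \cite{Phe63,Gar67} recalled in Section~\ref{sec:intro}. Examples are given by the constants, by the functions with zero integral, and by Theorem~\ref{main}.
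\end{proof}

In the polynomial problems of \cite{Koh08,Sip21}, uniqueness comes with a modulus: every approximant whose error is close enough to the minimum is close to the best one. The extraction of such moduli relies on the compactness of bounded closed sets of polynomials. Our example shows that the Chebyshev property alone does not provide them, even on $[0,1]$.

\begin{remark} \rm
No $f\in C(K)\setminus Y$ has a modulus of uniqueness with respect to $Y$, and hence none has a constant of strong unicity. Normalize $f$ as in Section~\ref{sec:main}, and let $\psi_n$ be the function from the proof of Theorem~\ref{uniq}. The diameters of the cells form a null family, so $D\psi_n\in E$ and $\psi_n$ is continuous. We have $T\psi_n=R\psi_n\to0$ and $T$ is onto, so there are $y_n\in\ker T$ with $\|y_n-\psi_n\|\to0$. For large $n$, we have $\rho\geq1/4$ outside $Q_n$, whence $\|\rho-\psi_n\|_K\leq1$. The errors of the approximants $Pf+y_n|_K$ therefore tend to the minimum, although $y_n(1)\to1$.
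\end{remark}

\begin{remark} \rm
The metric projection $P$ onto $Y$ is discontinuous. Indeed, by \eqref{apex}, the function $f\mapsto(f-Pf)(1)/\dist(f,Y)$ takes only the values $\pm1$ on the connected set $C(K)\setminus Y$, and it takes both because it is odd. We do not know whether $C[0,1]$ has a Chebyshev subspace of infinite dimension and codimension whose metric projection is continuous.
\end{remark}

\end{document}
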